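\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Large character sums: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

How large must $x$ be before a non-principal character $\chi \pmod q$ is
forced to satisfy
\[
\sum_{n\le x}\chi(n)=o(x)\,? \tag{1}
\]
The P\'olya--Vinogradov inequality gives (1) for $x>q^{1/2+o(1)}$, and for
prime $q$ Burgess lowered the exponent to $\frac14$. On the Generalized
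Riemann Hypothesis (GRH) the question was answered by A.~Granville and
K.~Soundararajan \cite{GS}.

\begin{corA}[Granville and Soundararajan]
On GRH, (1) holds whenever $q\to\infty$ and $\log x/\log\log q\to\infty$.
Conversely, given $A>0$, every sufficiently large prime $q$ has a
non-principal character with $|\sum_{n\le x}\chi(n)|\gg_A x$ at
$x=(\log q)^A$.
\end{corA}

The threshold comes from the $y$-smooth integers, those with no prime factor
above $y$. Let $\Psi(x,y)$ be the number of these up to $x$, and let
$\Psi(x,y;\chi)$ be the sum of $\chi(n)$ over them. The main conditional
result of \cite{GS} (Theorem 2 there) says that the remaining integers
contribute little, even in comparison with $\Psi(x,y)$.

\begin{thmA}[Granville and Soundararajan]
Assume GRH, let $\chi\pmod q$ be non-principal, and let $1\le x\le q$. For
$y\ge(\log q)^2(\log x)^2(\log\log q)^{12}$ one has
\[
\sum_{n\le x}\chi(n)=\Psi(x,y;\chi)
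 +O\biggl(\frac{\Psi(x,y)}{(\log\log q)^2}\biggr). \tag{2}
\]
Moreover $\sum_{n\le x}\chi(n)\ll\Psi(x,(\log q)^2(\log\log q)^{20})$.
\endgraf
\end{thmA}

In this paper we give short proofs of both results. Our version of Theorem A is
also stronger, in that the factor $(\log x)^2$ disappears from the range
of $y$.

The difficulty in Theorem A is that the error is measured against $\Psi(x,y)$,
which may be as small as $x^{1/2+o(1)}$. Errors measured against $x$ are much
easier to obtain. Montgomery and Vaughan \cite[Lemma 2]{MV77} had
$O(xy^{-1/2}\log^4q)$, and a bound of the same kind is derived very briefly in
\cite[Lemma 5.2]{GS07}. Such bounds are enough for (1), but not for (2). To
reach (2), Granville and Soundararajan expand the Euler product over $p>y$ in
powers of its logarithm, estimate a contour integral for each power, and sum
the results over smooth numbers. That summation needs a bound for
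$\Psi(x/d,y)/\Psi(x,y)$, which comes from the saddle point method of
Hildebrand and Tenenbaum. Their second assertion also needs a comparison of
$\Psi(x,y\log y)$ with $\Psi(x,y)$, which comes from uniform asymptotics for
$\Psi(x,y)$ and for the Dickman function. (See \cite{HT} for these tools.)

The closest later work that we know is by Dong, Zhao and Zhou \cite{DZZ}. For
$q^a\le x\le q$, with $a>0$ fixed, they take
$y\asymp(\log q)^2(\log\log q)^C$ with any $C>6$. They bound the two character
sums in (2) separately by Perron's formula, and bound the number of smooth
integers from below by counting products of primes in $(y/2,y]$. In that range
their result is sharper than ours. For small $x$, however, the two sums need
not be separately small, and such products miss most of the smooth numbers.

Our proof uses the same two ingredients. The new step is to factor out of
$n$ all but a thin set of the primes below $y/2$ before applying them. The
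crude count then suffices for every $x$, and Theorem A follows with no appeal
to the theory of smooth numbers.

\section{Statement of results}

Implied constants are absolute unless indicated otherwise. Both halves of
Theorem A come from a single estimate.

\begin{theorem}
Let $\chi\pmod q$ be non-principal, and suppose that $L(s,\chi)\neq0$ for
$\RE s>\frac12$. Let $1\le x\le q$, and let $y\ge3$ satisfy
\[
\eps:=\frac{(\log q)(\log y)^5}{\sqrt y}\le 1 .
\]
Then
\[
\sum_{n\le x}\chi(n)=\Psi(x,y;\chi)+O\bigl(\eps\,\Psi(x,y)\bigr).
\]
\end{theorem}

\begin{corollary}
For $\chi$ as in Theorem 1, the estimate (2) holds whenever $1\le x\le q$ and
$y\ge(\log q)^2(\log\log q)^{14}$. Also, for every $x\ge1$,
\[
\sum_{n\le x}\chi(n)\ll\Psi\bigl(x,(\log q)^2(\log\log q)^{11}\bigr).
\]
\end{corollary}

We check in \S4c that this contains Theorem A. To pass to Corollary A we need
Dickman's theorem (see \cite{HT}): there is a positive continuous function
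$\rho$, tending to $0$ at infinity, such that
\[
\Psi(x,y)\sim\rho(u)x\qquad\text{if }x\to\infty\text{ and }
\frac{\log x}{\log y}\to u\in(0,\infty). \tag{3}
\]
The converse part of Corollary A is the following unconditional result.

\begin{theorem}
Fix $A>0$ and put $x=(\log q)^A$. As $q\to\infty$ through the primes,
\[
\max_{\chi\ne\chi_0}\biggl|\sum_{n\le x}\chi(n)\biggr|\ge(\rho(A)+o(1))\,x .
\]
\end{theorem}

\begin{remark}
The prime $q$ has to be large in terms of $A$, since all these sums vanish if
$q$ divides $\lfloor x\rfloor$. The bound in Theorem 2 is not new. It follows
from \cite[Theorem 3]{GS}, which also prescribes the argument of the sum, and
Hough \cite{Ho} and Munsch \cite{Mu} have found finer lower bounds by the
resonance method. We do not treat these refinements, which Corollary A does
not require.
\end{remark}

\section{The plan of attack}

Theorem 1 is trivial if $y\ge x$. It is also trivial if $y$ is bounded, for
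then $q$ and $x$ are bounded and $\eps\gg1$. So we suppose that $y$ is large
and that $y<x\le q$.

Let $p_1<p_2<\cdots$ be the primes. Put $M=\lceil K\log y\rceil$, where
$K\ge1$ is an absolute constant to be fixed in \S4b, and define
\[
\mathcal T=\{p_j\le y/2:\ M\mid j\}.
\]
Let $\mathcal L$ be the set of positive integers each of whose prime factors
either lies in $\mathcal T$ or exceeds $y/2$. Let $\mathcal M$ be the set of
positive integers composed of the other primes. We put
\[
N(t)=\sum_{\substack{\ell\le t,\ \ell\in\mathcal L\\
   \ell\text{ is $y$-smooth}}}1,
\qquad
D(t)=\sum_{\substack{\ell\le t,\ \ell\in\mathcal L\\
   \ell\text{ is not $y$-smooth}}}\chi(\ell).
\]
Every $n$ is uniquely $m\ell$ with $m\in\mathcal M$ and $\ell\in\mathcal L$,
and $n$ is $y$-smooth exactly when $\ell$ is. Hence
\[
\sum_{n\le x}\chi(n)-\Psi(x,y;\chi)
 =\sum_{\substack{m\le x\\ m\in\mathcal M}}\chi(m)D(x/m),
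\qquad
\Psi(x,y)=\sum_{\substack{m\le x\\ m\in\mathcal M}}N(x/m).
\]
We compare these two sums over $m$ term by term, and so never need to know the
size of either. Theorem 1 is thus an immediate consequence of the following
bound.

\begin{proposition}\label{main}
For $1\le t\le q$ we have $D(t)\ll\eps N(t)$.
\end{proposition}

Here is the reason for the choice of $\mathcal L$. The primes in $(y/2,y]$
make $N(t)$ large, while on GRH they have little effect on the Dirichlet series
attached to $D(t)$. Their products leave gaps, such as the one between $y$ and
$y^2/4$. The primes of $\mathcal T$ are numerous enough to fill the gaps, but
so sparse that their Euler factors may be estimated trivially.

In \S3 we prove two analytic lemmas of a classical kind. The proposition is
proved in \S4, and Theorem 2 in \S5. Apart from the textbook formulae (3.1)
and (3.2) below, the proof of Theorem 1 uses only the prime number theorem and
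Mertens' estimate $\sum_{p\le v}1/p=\log\log v+O(1)$.

\section{Perron's formula and the tail of the Euler product}

\begin{lemma}\label{perron}
Suppose that $F(s)=\sum a_nn^{-s}$ has $|a_n|\le\sqrt n$ and continues
analytically to $\RE s>\frac12$. Let $t\ge2$ and $\frac12<\sigma<2$. If
$|F(s)|\le B$ in the rectangle $\sigma\le\RE s\le2$, $|\IM s|\le t^3$, then
\[
\sum_{n\le t}a_n\ll 1+Bt^\sigma\log t .
\]
\end{lemma}

\begin{proof}
Put $w=\lfloor t\rfloor+\frac12$ and $T=t^3$. Perron's formula
\cite[\S17]{Da} reads
\[
\sum_{n\le t}a_n=\frac1{2\pi i}\int_{2-iT}^{2+iT}F(s)\frac{w^s}{s}\,ds
+O\biggl(\frac{w^2}{T}\sum_{n\ge1}\frac{|a_n|}{n^2|\log(w/n)|}\biggr).
\tag{3.1}
\]
The error is $O(1)$, since $|\log(w/n)|\gg1/t$. Replace the path by the other
three sides of the rectangle. The horizontal sides give $O(B/t)$, and the
vertical side gives $O(Bt^\sigma\log t)$.
\end{proof}

The second lemma is a form of Littlewood's principle that GRH allows one to
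truncate an Euler product; compare \cite[Lemma 8.2]{GS}. Taking the primes in
increasing order, write
\[
U_z(s)=-\sum_{p>z}\log\bigl(1-\chi(p)p^{-s}\bigr).
\]

\begin{lemma}\label{tail}
Let $\chi$ be as in Theorem 1, and let $2\le z\le q$. Then $U_z(s)$ converges
to an analytic function in $\RE s>\frac12$. If $s=\frac12+\eta+i\tau$ with
$1/\log z\le\eta\le\frac32$ and $|\tau|\le q^3$, then
\[
U_z(s)\ll\eta^{-1}z^{-\eta}\log z\log q .
\]
\end{lemma}

\begin{proof}
Let $\chi^*$ be the primitive character inducing $\chi$. For
$\frac12<\RE s\le2$ we have
\[
\frac{L'}{L}(s,\chi^*)=\sum_{|\IM(s-\varrho)|\le1}\frac1{s-\varrho}
 +O\bigl(\log (q(|\IM s|+2))\bigr), \tag{3.2}
\]
where $\varrho$ runs over non-trivial zeros and the sum has
$O(\log(q(|\IM s|+2)))$ terms; see \cite[\S16]{Da}. By hypothesis
$|s-\varrho|\ge\RE s-\frac12$. Passing from $\chi^*$ to $\chi$ changes $L'/L$
by $O(\sum_{p\mid q}\log p)=O(\log q)$. Therefore
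\[
\frac{L'}{L}(s,\chi)\ll\frac{\log(q(|\IM s|+2))}{\RE s-\frac12}.
\]
For $v\ge2$ apply Lemma \ref{perron} to $F(s)=-(L'/L)(s+i\tau,\chi)$, with
$t=v$ and $\sigma=\frac12+1/\log v$. The higher prime powers contribute
$O(\sqrt v\log v)$, and so
\[
\theta(v):=\sum_{p\le v}\chi(p)p^{-i\tau}\log p\ll\sqrt v\,(\log v)^2\log(qv).
\]
The case $\tau=0$ shows that the Dirichlet series $\sum\chi(p)p^{-s}$
converges, and hence is analytic, for $\RE s>\frac12$. For $s$ as in the
statement, partial summation gives
\[
\sum_{p>z}\frac{\chi(p)}{p^s}
=\int_{z^+}^\infty\frac{d\theta(v)}{v^{1/2+\eta}\log v}
\ll z^{-\eta}\log z\log q+\int_z^\infty\frac{\log v\log(qv)}{v^{1+\eta}}\,dv .
\]
Substitute $v=ze^{w/\eta}$. Then $\log v\le(1+w)\log z$ and
$\log(qv)\le(2+w)\log q$, so the last integral is
$\ll\eta^{-1}z^{-\eta}\log z\log q$. The rest of $U_z(s)$ converges absolutely
and locally uniformly for $\RE s>\frac12$, and is
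$\ll\sum_{n>z}n^{-1-2\eta}\ll\eta^{-1}z^{-2\eta}$.
\end{proof}

\section{Term by term comparison: Proof of Theorem 1}

We now prove Proposition \ref{main}. As $D(t)=0$ for $t\le y$, we may write
\[
t=ry^k,\qquad\text{with $k\ge1$ an integer and $1\le r<y$}.
\]

\subsection*{4a. A lower bound for $N(t)$}
Consider the integers $ab$, where $b$ is a product of $k$ primes from
$(y/2,y]$, repetitions allowed, and $a$ is either $1$ or a prime of
$\mathcal T$ not exceeding $r/2$. These integers are distinct, and $N(t)$
counts all of them. There are at least $y/(3\log y)$ primes in $(y/2,y]$, and
$k!\le k^k$, so $b$ takes at least $(y/(3k\log y))^k$ values. The number of
values of $a$ is $1+\lfloor\pi(r/2)/M\rfloor\gg_K r/(\log y)^2$. Thus
\[
N(t)\gg_K\frac{t}{(\log y)^2\,(3k\log y)^k}. \tag{4.1}
\]

\subsection*{4b. An upper bound for $D(t)$}
By the Euler product, $D(t)$ is the sum up to $t$ of the coefficients of
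\[
F(s)=e^{U_{y/2}(s)}\bigl(1-e^{-U_y(s)}\bigr)
\prod_{p\in\mathcal T}\Bigl(1-\frac{\chi(p)}{p^s}\Bigr)^{-1}.
\]
We shall apply Lemma \ref{perron}, with $\sigma<1$ defined by
\[
y^{1-\sigma}=H:=10k\log y .
\]
Since $k\log y\le\log q\le\sqrt y/(\log y)^5$, we have
$y^{\sigma-1/2}=\sqrt y/H\ge e^2$, that is, $\sigma-\frac12\ge2/\log y$. If
$k\le\log y$ then $H\le10(\log y)^2$, so that $\sigma\ge\frac34$. In all
cases, then, $(\sigma-\frac12)^{-1}\ll\min(k,\log y)$.

Let $\sigma\le\RE s\le2$ and $|\IM s|\le t^3$. The bound in Lemma \ref{tail}
decreases as $\eta$ increases, and so
\[
|U_{y/2}(s)|+|U_y(s)|\ll\min(k,\log y)\,\frac{H}{\sqrt y}\,\log y\log q
\ll\frac{\eps k\min(k,\log y)}{(\log y)^3}.
\]
In particular the left side is at most $k/2$, as $y$ is large. Using
$|1-e^{-w}|\le|w|e^{|w|}$ we get
\[
e^{U_{y/2}(s)}\bigl(1-e^{-U_y(s)}\bigr)\ll\frac{\eps k^2e^{k/2}}{(\log y)^3}.
\tag{4.2}
\]

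Next, if $p_j\in\mathcal T$ then $p_j^{-\sigma}$ is at most the average of
$p_i^{-\sigma}$ over $j-M<i\le j$. By Mertens' estimate, and since
$\sqrt H\gg\log\log y$, it follows that
\[
\sum_{p\in\mathcal T}\frac1{p^\sigma}\le\frac1M\sum_{p\le y}\frac1{p^\sigma}
\le\frac1M\biggl(\sqrt H\sum_{p\le\sqrt y}\frac1p
   +H\sum_{\sqrt y<p\le y}\frac1p\biggr)
\ll\frac HM\ll\frac kK,
\]
with constants independent of $K$. The product over $\mathcal T$ in $F(s)$ has
modulus at most $\exp(4\sum_{p\in\mathcal T}p^{-\sigma})$, and we fix $K$ so
large that this is at most $e^{k/2}$. Together with (4.2) this gives
$F(s)\ll\eps k^2e^k/(\log y)^3$.

Now $t^\sigma\le t\,y^{-k(1-\sigma)}=tH^{-k}$ and $\log t\le2k\log y$. Hence
Lemma \ref{perron} and (4.1) yield
\[
D(t)\ll1+\frac{\eps k^3e^k\,t}{(\log y)^2\,(10k\log y)^k}
\ll1+\eps k^3\Bigl(\frac{3e}{10}\Bigr)^kN(t)\ll1+\eps N(t),
\]
because $3e<10$. Finally $\eps\ge y^{-1/2}$ and $N(t)\ge y/(3\log y)$, so
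$\eps N(t)\ge1$. This proves Proposition \ref{main}, and with it
Theorem 1. \qed

\subsection*{4c. Deduction of Corollary 1, Theorem A, and the estimate (1)}
We may suppose that $q$ is large, since $\Psi(x,y)\ge1$. If
$y=(\log q)^2(\log\log q)^C$ with $C$ fixed, then
$\eps\sim32(\log\log q)^{5-C/2}$, and $\eps$ decreases as $y$ increases
further. Taking $C=14$ gives the first part of Corollary 1. Taking $C=11$, and
using $|\Psi(x,y;\chi)|\le\Psi(x,y)$, gives the second part for $x\le q$. It
extends to all $x$ because the character sum has period $q$ and $\Psi(x,y)$ is
non-decreasing in $x$.

The second assertion of Theorem A follows at once. In the first we may assume
that $x\ge2$ and $x>y$, as otherwise the two sums in (2) are identical. The
hypothesis on $y$ then gives $x>y\ge\log q$. So $\log x\ge\log\log q$, whence
$y\ge(\log q)^2(\log\log q)^{14}$, and Corollary 1 applies.

Lastly, suppose that $\log x/\log\log q\to\infty$. For each fixed $u$,
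Corollary 1 and (3) eventually give
$\sum_{n\le x}\chi(n)\ll\Psi(x,x^{1/u})\sim\rho(u)x$, with an absolute implied
constant. Letting $u\to\infty$ we obtain (1). \qed

\section{Large sums of length $(\log q)^A$: Proof of Theorem 2}

As in \cite[\S\S2 and 4]{GS}, we bound a high moment from below by Cauchy's
inequality. All we need beyond this is that long products of a few primes take
few values. The same observation is familiar as the reason why abelian Cayley
graphs with few generators are poor expanders; see \cite{AR}.

Denote the maximum in Theorem 2 by $\Delta$, and put
\[
k=\Bigl\lfloor\frac{\log q}{\log\log q}\Bigr\rfloor,
\qquad y=\frac{\log q}{(\log\log q)^3}.
\]
We may assume that $x<q$. Let $c(a)$ count the $k$-tuples of positive integers
up to $x$ whose product is $a\pmod q$. There are $\Psi(x,y)^k$ tuples with
$y$-smooth entries. In the product of such a tuple each prime has exponent at
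most $2k\log x$, so these products fall into at most
\[
W:=(1+2k\log x)^y=\exp\bigl(O_A(y\log\log q)\bigr)=e^{o(k)}
\]
residue classes. By orthogonality and Cauchy's inequality,
\[
\Delta^{2k}+\frac{x^{2k}}{q-1}
\ge\frac1{q-1}\sum_{\chi\bmod q}\biggl|\sum_{n\le x}\chi(n)\biggr|^{2k}
=\sum_{a=1}^{q-1}c(a)^2\ge\frac{\Psi(x,y)^{2k}}{W}.
\]
Taking $2k$-th roots gives
$\Delta+x(q-1)^{-1/(2k)}\ge W^{-1/(2k)}\Psi(x,y)$. Here $(q-1)^{-1/(2k)}\to0$
and $W^{-1/(2k)}\to1$, while $\Psi(x,y)\sim\rho(A)x$ by (3). This proves
Theorem 2, and completes the proof of Corollary A. \qed

\begin{thebibliography}{9}

\bibitem{AR} N.~Alon and Y.~Roichman, \emph{Random Cayley graphs and
expanders}, Random Structures Algorithms \textbf{5} (1994), 271--284.

\bibitem{Da} H.~Davenport, \emph{Multiplicative number theory}, 3rd ed.,
Springer, New York, 2000.

\bibitem{DZZ} Z.~Dong, S.~Zhao and G.-L.~Zhou, \emph{Smooth approximations to
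character sums and zeta sums}, arXiv:2611.11389 (2026).

\bibitem{GS} A.~Granville and K.~Soundararajan, \emph{Large character sums},
J. Amer. Math. Soc. \textbf{14} (2001), 365--397. Numbering as in
arXiv:math/9903196.

\bibitem{GS07} A.~Granville and K.~Soundararajan, \emph{Large character sums:
pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math.
Soc. \textbf{20} (2007), 357--384.

\bibitem{HT} A.~Hildebrand and G.~Tenenbaum, \emph{Integers without large
prime factors}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993), 411--484.

\bibitem{Ho} B.~Hough, \emph{The resonance method for large character sums},
Mathematika \textbf{59} (2013), 87--118.

\bibitem{MV77} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Exponential sums with
multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{Mu} M.~Munsch, \emph{The maximum size of short character sums},
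arXiv:1805.07163 (2018).

\end{thebibliography}

\end{document}
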